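\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\din}{\operatorname{in}}
\newcommand{\dout}{\operatorname{out}}
\newcommand{\cl}{\operatorname{cl}}

\title{On the Tesler poset with arbitrary hook sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Neill proved that the characteristic polynomial of Armstrong's poset of generalized Tesler matrices is a power of $q-1$ when all hook sums are $0$ or $1$. We study arbitrary nonnegative hook sums. We classify the hook sum vectors for which the polynomial has only integer roots, or only real roots. We extend O'Neill's formula to a product of moments of characteristic polynomials of random permutation matrices, and determine exactly when this extension holds. We also compute the polynomial when the last four hook sums are arbitrary and the others are binary, and prove a divisibility theorem for all hook sums. Finally, the M\"obius function is a signed product of multinomial coefficients for binary hook sums, but is $\#\mathsf P$-hard to compute once the value $2$ is allowed.
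\end{abstract}

\maketitle

\section{Introduction}

Tesler matrices arose in the theory of Macdonald polynomials. They became widely known when Haglund \cite{Hag} expressed the bigraded Hilbert series of diagonal harmonics as a weighted sum over them. They are also the lattice points of a flow polytope, and are counted by the Kostant partition function \cite{MMR}. This paper concerns a partial order on them that is due to Armstrong.

Let $A=(a_{ij})$ be an $n\times n$ upper-triangular matrix with entries in $\NN=\{0,1,2,\ldots\}$. Its $k$th \textbf{hook sum} is $\sum_{j\ge k}a_{kj}-\sum_{i<k}a_{ik}$. The matrices with hook sum vector $\alpha=(\alpha_1,\ldots,\alpha_n)\in\NN^n$ are called \textbf{generalized Tesler matrices}. They form the \textbf{Tesler poset} $P(\alpha)$, whose order we recall in Section \ref{sec:flow}. This poset has a least element $\hat0$ and is graded of rank $\rho=\sum_i(n-i)\alpha_i$. We write $\mu(A)=\mu(\hat0,A)$ for its M\"obius function and $|A|$ for the rank of $A$. Its \textbf{characteristic polynomial} is
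$$\chi(P(\alpha);q)=\sum_{A\in P(\alpha)}\mu(A)\,q^{\rho-|A|}.$$
Armstrong conjectured that $\chi(P(1^n);q)=(q-1)^{\binom n2}$, and O'Neill proved more.

\begin{thm}[O'Neill \cite{ON}]\label{thm:oneill}
If $\alpha\in\{0,1\}^n$, then $\chi(P(\alpha);q)=(q-1)^{\rho}$.
\end{thm}

O'Neill raised the question of what happens for other $\alpha$, and computed
\begin{equation}\label{eq:examples}
\begin{aligned}
\chi(P(1,2,3);q)&=q(q-1)^3,\\
\chi(P(2,1,1,1);q)&=(q-1)^4(q^5-2q^4+4q^3-6q^2+3q+1).
\end{aligned}
\end{equation}
The poset has since been compared with the order on Lusztig data by Balashov, Bulavenko and Molybog \cite{BBM}, but we know of no later work on its characteristic polynomial. Our first theorem decides, for every $\alpha$, whether the polynomial splits.

\begin{thm}\label{thm:roots}
For $n\ge2$ and $\alpha\in\NN^n$, the following are equivalent:
\begin{enumerate}
\item all roots of $\chi(P(\alpha);q)$ are integers;
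\item all roots of $\chi(P(\alpha);q)$ are real;
\item $\alpha_1,\ldots,\alpha_{n-2}\in\{0,1\}$.
\end{enumerate}
In this case $\chi(P(\alpha);q)=q^{\rho-w}(q-1)^w$, where $w=\sum_i(n-i)\min(\alpha_i,1)$.
\end{thm}

We deduce this from an extension of O'Neill's formula. Viewing permutations as permutation matrices, put
$$\Pi(\alpha;q)=\prod_{i=1}^n\Bigl(\frac1{\alpha_i!}\sum_{\sigma\in S_{\alpha_i}}\det(qI-\sigma)^{n-i}\Bigr).$$
For binary $\alpha$ this is $(q-1)^\rho$. Define also
$$\kappa_5=\sum_{\substack{i<j\\ \alpha_i\ge2,\ \alpha_j\ge1}}\binom{n-j}{2},
\qquad
\kappa_6=\sum_{i:\ \alpha_i\ge3}\binom{n-i}{3}.$$

\begin{thm}\label{thm:product}
Let $\alpha\in\NN^n$. Then $\chi(P(\alpha);q)=\Pi(\alpha;q)$ if and only if $\kappa_5=\kappa_6=0$. For every $\alpha$ the five highest coefficients of the two polynomials agree, and
$$\chi(P(\alpha);q)-\Pi(\alpha;q)=
\begin{cases}
\ \ \kappa_5\,q^{\rho-5}+\text{lower terms}&\text{if }\kappa_5>0,\\
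-\kappa_6\,q^{\rho-6}+\text{lower terms}&\text{if }\kappa_5=0,\ \kappa_6>0.
\end{cases}$$
\end{thm}

The product formula first fails in size four. There, and for any binary word followed by four arbitrary entries, we find the exact answer.

\begin{thm}\label{thm:four}
Let $n\ge4$, and let $\alpha\in\NN^n$ satisfy $\alpha_1,\ldots,\alpha_{n-4}\in\{0,1\}$. Put $w'=\sum_{i\le n-4}(n-i)\alpha_i+\min(\alpha_{n-1},1)$. Then $t^\rho\chi(P(\alpha);1/t)$ is $(1-t)^{w'}$ times the coefficient of $u^{\alpha_{n-3}}v^{\alpha_{n-2}}$ in
$$\frac{(1-ut)^3(1-vt)^2}{(1-u)(1-v)\bigl((1-ut^2)(1-vt^2)(1-2ut^2+ut^3)+u^2t^4(1-t)^2(1-vt)\bigr)}.$$
\end{thm}

Armstrong also asked which powers of $q-1$ divide the characteristic polynomial (see \cite{ON}). In the divisibility results of \cite{ON}, only entries equal to $1$ contribute factors. We show that the first larger entry always contributes as well.

\begin{thm}\label{thm:div}
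Suppose that $\alpha$ does not satisfy the conditions of Theorem \ref{thm:roots}, and let $\ell\le n-2$ be the least index with $\alpha_\ell\ge2$. Then $(q-1)^{d(\alpha)}$ divides $\chi(P(\alpha);q)$, where
$$d(\alpha)=\sum_{i<\ell}(n-i)\alpha_i+(n-\ell)+\min(\alpha_{n-1},1).$$
No higher power divides it if $\ell\ge n-3$ or if $\kappa_5=\kappa_6=0$.
\end{thm}

We do not obtain a closed formula for $\chi(P(\alpha);q)$ for all $\alpha$. For the individual M\"obius values, our last theorem shows that an efficiently computable formula should not be expected.

\begin{thm}\label{thm:mobius}
\leavevmode
\begin{enumerate}
\item If $\alpha\in\{0,1\}^n$ and $A\in P(\alpha)$ has row sums $r_1,\ldots,r_n$, then
$$\mu(A)=(-1)^{|A|}\prod_{i=1}^n\binom{r_i}{a_{ii},\ldots,a_{in}}.$$
\item In $P(1^n)$ we have $\log_2\max_A|\mu(A)|=\binom n2-\frac14n(\log_2n)^2+O(n\log n)$.
\item Computing $\mu(A)$, given $\alpha=(2,\ldots,2,1,\ldots,1)$ and $A\in P(\alpha)$, is $\#\mathsf P$-hard under polynomial-time Turing reductions.
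\end{enumerate}
\end{thm}

Part (1) makes explicit an observation in \cite{ON}, based on \cite{HS}, that $\mu(A)$ is a sum over an equivalence class. O'Neill conjectured that $|\mu(A)|\le n!$ in $P(1^n)$. That this fails for large $n$ already follows from Theorem \ref{thm:oneill} and the estimate $\log|P(1^n)|=\Theta(n^{3/2})$ of \cite{BBM}, which together give $\log_2\max|\mu|\ge\binom n2-O(n^{3/2})$. Part (2) identifies the second-order term, and Example \ref{ex:ten} is a counterexample with $n=10$.

\medskip
\noindent\textbf{Outline:}
Section \ref{sec:background} fixes notation and recalls the summation condition of Hallam and Sagan. In Section \ref{sec:poset} we describe the order, prove three properties that hold for general hook sums, and introduce path systems. Theorems \ref{thm:roots}--\ref{thm:div} are proved in Section \ref{sec:main}. Section \ref{sec:mobius} contains the proof of Theorem \ref{thm:mobius} and some open questions.

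\section{Background}\label{sec:background}

\subsection{Integral Flow Representation}\label{sec:flow}
As in \cite{MMR}, a matrix $A$ is a \textbf{flow} on the vertices $1,\ldots,n+1$, with $a_{ij}$ edges $ij$ for $i<j\le n$ and $a_{ii}$ edges from $i$ to $n+1$. A \textbf{move} replaces an edge $ik$ by two edges $ij$ and $jk$, where $i<j<k\le n+1$. Moves preserve hook sums, and $B$ covers $A$ in $P(\alpha)$ when a move takes $A$ to $B$.

We will usually discard the vertex $n+1$. A \textbf{graph} will mean a multigraph on $[n]$ with every edge directed towards its larger end. Put $\nu_i(A)=\dout_i(A)-\din_i(A)$, the out-degree of $i$ minus its in-degree. Since $a_{ii}=\alpha_i-\nu_i(A)$, the elements of $P(\alpha)$ are the graphs with $\nu_i\le\alpha_i$ for all $i$. We call these graphs \textbf{$\alpha$-admissible}. In this language, a move subdivides an edge or adds an edge, $\hat0$ is the empty graph, and $|A|$ is the number of edges. The entry $\alpha_n$ has no effect on the poset.

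We write $A+B$ for the union of edge multisets, and $x^A=\prod_{i<j}x_{ij}^{a_{ij}}$. We will study the polynomial
$$M_\alpha=\sum_{A\in P(\alpha)}\mu(A)\,x^A.$$
Setting every variable equal to $t$ turns $M_\alpha$ into $g_\alpha(t):=t^\rho\chi(P(\alpha);1/t)$. The bracket $[\mathcal S]$ is $1$ if the statement $\mathcal S$ is true and $0$ otherwise, and $e_i$ is the $i$th unit vector.

\subsection{The Summation Condition}
Hallam and Sagan \cite{HS} compute the M\"obius function of a quotient poset by summing over equivalence classes and checking a summation condition. O'Neill applied their method with Boolean lattices. We use the same principle, but we also need to measure by how much the condition fails. The following is immediate from the recursion $\sum_{A\preceq B}\mu(A)=[B=\hat0]$.

\begin{lemma}\label{lem:sum}
Let $f:P(\alpha)\to\mathbb Z$ satisfy $f(\hat0)=1$, and put $\delta(B)=\sum_{A\preceq B}f(A)$. Then
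$$\delta(B)=\sum_{A\preceq B}\bigl(f(A)-\mu(A)\bigr)\qquad\text{for }B\ne\hat0.$$
Thus $f=\mu$ if and only if $\delta(B)=0$ for all $B\neq\hat0$. If $\delta$ vanishes in ranks $1,\ldots,k-1$, then $\mu=f$ in those ranks and $\mu=f-\delta$ in rank $k$.
\end{lemma}

\section{The Tesler Poset}\label{sec:poset}

\subsection{Description of the Order}

\begin{defn}
A \textbf{routing} of a graph $A$ in a graph $B$ assigns to each edge $ij$ of $A$ a directed path from $i$ to $j$ in $B$, called its \textbf{route}, so that the routes are edge-disjoint. We write $A\into B$ if a routing exists.
\end{defn}

Let $\Sigma$ be the monoid of Laurent monomials generated by the $x_{ij}$ and the $x_{ij}x_{jk}/x_{ik}$.

\begin{lemma}\label{lem:order}
For $A,B\in P(\alpha)$, the conditions $A\preceq B$, $A\into B$ and $x^B/x^A\in\Sigma$ are equivalent.
\end{lemma}

\begin{proof}
A move gives a routing, and routings compose, so the first condition implies the second. Given a routing, we obtain $B$ by subdividing the edges of $A$ along their routes and adding the unused edges. This gives the third condition.

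The third condition says that the graph $B$ differs from $A$ by the total effect of a multiset of moves. The same is then true of the flows, since the diagonal is determined by the graph and $\alpha$. Starting from $A$, perform these moves in decreasing order of the length $k-i$ of the edge $ik$ that they remove. A move creates only shorter edges. Hence the multiplicity of any edge first rises and then falls to its value in $B$, and so it is never negative. Therefore $A\preceq B$.
\end{proof}

\subsection{Properties}
We identify a \textbf{path} $\gamma$ with its set of vertices, and write $|\gamma|$ for its length, that is, its number of edges. A path is \textbf{trivial} if it has one vertex. To \textbf{toggle} a vertex in a set is to remove it if it is present and to insert it otherwise.

The first property is a multivariate form of O'Neill's reduction for a leading $1$.

\begin{lemma}\label{lem:lead}
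We have $P(0,\alpha_2,\ldots,\alpha_n)\cong P(\alpha_2,\ldots,\alpha_n)$, and
$$M_{(1,\alpha_2,\ldots,\alpha_n)}=\Bigl(\sum_{\gamma}(-1)^{|\gamma|}x^\gamma\Bigr)M_{(0,\alpha_2,\ldots,\alpha_n)},$$
where $\gamma$ runs over all paths starting at $1$, including the trivial one.
\end{lemma}

\begin{proof}
If $\alpha_1=0$, then vertex $1$ is isolated in every admissible graph, which gives the isomorphism.

Let $\alpha_1=1$. Each monomial on the right comes from an $\alpha$-admissible graph $\gamma+A$ with $A\in P(0,\alpha_2,\ldots,\alpha_n)$. Fix $B\in P(\alpha)$, and sum $(-1)^{|\gamma|}\mu(A)$ over the pairs with $\gamma+A\into B$. If vertex $1$ is isolated in $B$, then $\gamma$ is trivial and the sum is $[B=\hat0]$. Otherwise $B$ has exactly one edge $1j$ at vertex $1$. This edge begins the route of every nontrivial $\gamma$, and no route of $A$ uses it. So toggling $j$ in $\gamma$ is a sign-reversing involution, and the sum is $0$. Now apply Lemma \ref{lem:sum}.
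\end{proof}

\begin{lemma}\label{lem:last}
Suppose that $\alpha_{n-1}\ge1$, and let $\alpha^\circ$ be $\alpha$ with this entry replaced by $0$. Then $M_\alpha=(1-x_{n-1,n})M_{\alpha^\circ}$.
\end{lemma}

\begin{proof}
Let $z$ be the edge from $n-1$ to $n$. If $A\in P(\alpha^\circ)$, then $A$ and $A+z$ lie in $P(\alpha)$. Fix $B\in P(\alpha)$ with $h$ copies of $z$, and put $k=\din_{n-1}(B)$. Let $B_i\in P(\alpha^\circ)$ be $B$ with the multiplicity of $z$ changed to $\min(i,k)$.

A routing of $A\in P(\alpha^\circ)$ in $B$ uses at most $k$ copies of $z$, because at least as many routes end at $n-1$ as start there. Hence $A\into B$ if and only if $A\into B_h$. Likewise $A+z\into B$ if and only if $h\ge1$ and $A\into B_{h-1}$. The sum to be checked in Lemma \ref{lem:sum} is therefore
$$[B_h=\hat0]-[h\ge1\text{ and }B_{h-1}=\hat0].$$
If $h=0$, this is $[B=\hat0]$. If $h\ge1$, it is $0$, since $B_h=B_{h-1}$ when $k=0$ and both graphs are nonempty when $k>0$.
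\end{proof}

The third property uses Rota's closure argument \cite{Rota}.

\begin{prop}\label{prop:closure}
If $\alpha_1\ge1$, then $(1-t)^{n-1}$ divides $g_\alpha(t)$.
\end{prop}

\begin{proof}
Fix $2\le j\le n$. Let $\cl(A)$ be obtained from the flow $A$ by subdividing at $j$ every edge $ik$ with $i<j<k\le n+1$. Then $A\preceq\cl(A)=\cl(\cl(A))$. The map $\cl$ is linear in the edge multiplicities, and it sends the effect of a move either to the effect of a move or to zero. By Lemma \ref{lem:order} it preserves order.

Let $C$ be in the image of $\cl$. Then $C\ne\hat0$ because $\alpha_1\ge1$, and $A\preceq C$ if and only if $\cl(A)\preceq C$. So $\sum_{\cl(A)\preceq C}\mu(A)=0$, and by induction on $C$ we get $\sum_{\cl(A)=C}\mu(A)=0$. Since $\cl$ changes no in-degree except that of $j$, the polynomial
$$\sum_A\mu(A)\prod_{i=2}^nt_i^{\din_i(A)}$$
vanishes at $t_j=1$. It is thus divisible by $\prod_{j=2}^n(1-t_j)$. Now set every $t_j$ equal to $t$.
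\end{proof}

\subsection{Relation to Path Systems}

\begin{defn}
An \textbf{$\alpha$-system} is a multiset $\pi$ of nontrivial paths in which at most $\alpha_i$ paths start at $i$, for each $i$, and no path of odd length is repeated. In the expressions $|\pi|$, $x^\pi$ and $\pi\into B$, we let $\pi$ stand for the union of its paths, which is an $\alpha$-admissible graph. Put
$$F_\alpha=\sum_\pi(-1)^{|\pi|}x^\pi=\sum_Af_\alpha(A)\,x^A,
\qquad
\delta_\alpha(B)=\sum_{\pi\into B}(-1)^{|\pi|}.$$
We call $\delta_\alpha(B)$ the \textbf{defect} of $B\in P(\alpha)$.
\end{defn}

By Lemma \ref{lem:order}, the functions $f_\alpha$ and $\delta_\alpha$ are related as in Lemma \ref{lem:sum}. The polynomial $F_\alpha$ is a product of $n$ factors, the $i$th of which is the coefficient of $u^{\alpha_i}$ in
\begin{equation}\label{eq:factor}
\prod_{\gamma}(1-ux^\gamma)^{-(-1)^{|\gamma|}},
\end{equation}
where $\gamma$ runs over all paths starting at $i$, including the trivial one. In particular, Lemmas \ref{lem:lead} and \ref{lem:last} also hold with $F$ in place of $M$.

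\begin{prop}\label{prop:moments}
Setting every variable equal to $t$ turns $F_\alpha$ into $t^\rho\,\Pi(\alpha;1/t)$.
\end{prop}

\begin{proof}
With $k=n-i$, the exponential formula shows that \eqref{eq:factor} becomes
$$\prod_{l=0}^k(1-ut^l)^{-(-1)^l\binom kl}
=\exp\Bigl(\sum_{h\ge1}\frac{u^h}{h}(1-t^h)^k\Bigr)
=\sum_{m\ge0}\varphi_{m,k}(t)\,u^m,$$
where
\begin{equation}\label{eq:phi}
\varphi_{m,k}(t)=\frac1{m!}\sum_{\sigma\in S_m}\ \prod_{c\text{ a cycle of }\sigma}(1-t^{|c|})^k=\frac1{m!}\sum_{\sigma\in S_m}\det(I-t\sigma)^k.
\end{equation}
The product $\prod_i\varphi_{\alpha_i,n-i}(t)$ is $t^\rho\,\Pi(\alpha;1/t)$.
\end{proof}

\begin{remark}
This generating function for the moments \eqref{eq:phi} is known; see Zeindler \cite{Zei}.
\end{remark}

\section{The Characteristic Polynomial}\label{sec:main}

\subsection{Initial Case}
We first solve the case $n=4$ completely. In the divisibility order of a monoid such as $\Sigma$, the generating function of the M\"obius function is the reciprocal of the Hilbert series (see \cite{CGMR}). By Lemma \ref{lem:order}, $P(\alpha)$ is the restriction of such an order to a polytope. We deal with the restriction by factoring the Hilbert series, as in the classical Wiener--Hopf method.

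Write
$$a=x_{12},\quad b=x_{23},\quad c=x_{34},\quad p=x_{13},\quad r=x_{24},\quad s=x_{14},$$
and put $W=ac(p-ab)(r-bc)$. Define
\begin{align*}
N&=(1-ab)(1-bc)(1-ar-pc+abc)+(1-b)W,\\
N^*&=(1-ab)(1-bc)(1-ar)(1-pc)/(1-abc).
\end{align*}
The functions $\nu_i$ extend linearly to the exponents of Laurent monomials. For a series $Y$, let $\langle Y\rangle_{\nu_i\le m}$ be the sum of its terms with $\nu_i\le m$.

\begin{thm}\label{thm:multi}
For every $\alpha\in\NN^4$,
$$M_\alpha=(1-c)^{\min(\alpha_3,1)}\Bigl\langle(1-a)(1-p)(1-s)\Bigl\langle\frac{(1-b)(1-r)}{N}\Bigr\rangle_{\nu_2\le\alpha_2}\Bigr\rangle_{\nu_1\le\alpha_1}.$$
The same formula with $N^*$ in place of $N$ gives $F_\alpha$.
\end{thm}

\begin{proof}
The statement about $F_\alpha$ follows from \eqref{eq:factor}. Indeed, the nontrivial paths from $1$ are $a,p,s,ab,ar,pc,abc$, and the last four have $\nu_2=0$. Those from $2$ are $b,r,bc$, and the only one from $3$ is $c$.

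For $M_\alpha$, we work in the ring of formal sums of homogeneous Laurent polynomials of degrees $0,1,2,\ldots$. We begin by computing the sum $H$ of all elements of $\Sigma$. The generators of $\Sigma$ are the six variables together with $ab/p$, $bc/r$, $ar/s$ and $pc/s$.

Let $\Sigma_0$ be generated by the seven of these that do not involve $s$. With $m^-=\max(0,-m)$, it consists of the monomials $a^ib^jc^kp^lr^m$ with
\begin{equation}\label{eq:cone}
i\ge l^-,\qquad k\ge m^-,\qquad j\ge l^-+m^-.
\end{equation}
Summing first over $i,j,k$ and then over $l,m$, we find that the sum of its elements is
$$H_0=\frac{(1-ab)(1-bc)}{(1-a)(1-b)(1-c)(1-p)(1-r)(1-ab/p)(1-bc/r)}.$$
By \eqref{eq:cone}, the set $ar\Sigma_0\cap pc\Sigma_0$ is given by
$$i\ge1+l^-,\qquad k\ge1+m^-,\qquad j\ge l^-+m^-+[\min(l,m)\le0].$$
It is the disjoint union of $abc\Sigma_0$ and the set where $j=0$ and $i,k,l,m\ge1$. The sum of its elements is therefore
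$$abcH_0+\frac{acpr}{(1-a)(1-c)(1-p)(1-r)}=\theta H_0,\qquad\text{where}\quad\theta=abc+\frac{(1-b)W}{(1-ab)(1-bc)}.$$

The elements of $\Sigma$ with $s$-exponent $d>0$ form the set $s^d\Sigma_0$. Those with $s$-exponent $-d\le0$ form the union of the sets $s^{-d}(ar)^h(pc)^{d-h}\Sigma_0$ for $0\le h\le d$. Since \eqref{eq:cone} defines a convex set, the indices $h$ of the sets containing a given monomial form an interval. To count each element of the union once, it thus suffices to subtract the intersections of consecutive sets. Hence
$$H=H_0\Bigl(\frac s{1-s}+\frac{1-\theta/s}{(1-ar/s)(1-pc/s)}\Bigr)
=H_0\,\frac{(1-ar-pc+\theta)+(arpc-\theta)/s}{(1-s)(1-ar/s)(1-pc/s)}.$$
As $N=(1-ab)(1-bc)(1-ar-pc+\theta)$, we can write this as
\begin{equation}\label{eq:H}
H=\frac{N\,\Theta}{(1-a)(1-b)(1-c)(1-p)(1-r)(1-s)},
\end{equation}
where
$$\Theta=\frac{1+s^{-1}(arpc-\theta)/(1-ar-pc+\theta)}{(1-ab/p)(1-bc/r)(1-ar/s)(1-pc/s)}.$$

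Put $Y=(1-b)(1-r)/N$. Three facts can be read off from the formulas.
\begin{enumerate}
\item The constant term of $\Theta$ is $1$, and each of its other monomials has a negative exponent.
\item All monomials of $Y$, $Y^{-1}$ and $\Theta$ have $\nu_2\ge0$.
\item All monomials of $Y$ have nonnegative exponents and $\nu_3\le0$.
\end{enumerate}
By Lemma \ref{lem:last} we may assume that $\alpha_3\ge1$. Let
$$\Psi=(1-a)(1-p)(1-s)(1-c)\langle Y\rangle_{\nu_2\le\alpha_2}=\sum_A\psi(A)\,x^A.$$
By (3), every $A$ occurring here is a graph with $\nu_2\le\alpha_2$ and $\nu_3\le1$. By \eqref{eq:H},
$$\Psi H=\langle Y\rangle_{\nu_2\le\alpha_2}Y^{-1}\Theta=\Theta-\langle Y\rangle_{\nu_2>\alpha_2}Y^{-1}\Theta.$$
Let $B\in P(\alpha)$. By (1) and (2), the coefficient of $x^B$ on the right is $[B=\hat0]$. On the left it is the sum of $\psi(A)$ over all $A$ with $x^B/x^A\in\Sigma$. Since $\nu_1\ge0$ on $\Sigma$, the graphs $A$ that contribute have $\nu_1\le\alpha_1$, so they are admissible. Lemmas \ref{lem:order} and \ref{lem:sum} now give $M_\alpha=\langle\Psi\rangle_{\nu_1\le\alpha_1}$.
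\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Lemmas \ref{lem:lead} and \ref{lem:last} account for the factor $(1-t)^{w'}$, and reduce us to $n=4$ and $\alpha_3=0$. Multiply the formula of Theorem \ref{thm:multi} by $u^{\alpha_1}v^{\alpha_2}$, sum over $\alpha_1$ and $\alpha_2$, and set all $x_{ij}$ equal to $t$. Each monomial of $Y$ acquires the weight $u^{\nu_1}v^{\nu_2}$. The result is $(1-ut)^3/((1-u)(1-v))$ times the value of $Y$ at
\begin{equation}\label{eq:subs}
a=ut/v,\qquad b=r=vt,\qquad c=t,\qquad p=ut.
\end{equation}
This is the stated function.
\end{proof}

To compare $M_\alpha$ with $F_\alpha$, note that $(1-ar)(1-pc)=(1-ar-pc+abc)(1-abc)+W$. Consequently
\begin{equation}\label{eq:diff}
N^*-N=W\Bigl(\frac{(1-ab)(1-bc)}{1-abc}-(1-b)\Bigr)=\frac{b(1-a)(1-c)W}{1-abc}.
\end{equation}

\begin{corollary}\label{cor:four}
Let $\alpha\in\NN^4$.
\begin{enumerate}
\item If $\alpha_1\le1$, then $M_\alpha=F_\alpha$.
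\item In degrees at most $5$, we have $M_\alpha-F_\alpha=[\alpha_1\ge2,\ \alpha_2\ge1]\,abcpr$.
\item If $\alpha_2=0$, then in degrees at most $6$ we have $M_\alpha-F_\alpha=-[\alpha_1\ge3]\,a^2bcpr$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the series $(1-b)(1-r)(N^*-N)/(NN^*)$. Every monomial of $W$ has $\nu_1=2$ and $\nu_2=0$. So by \eqref{eq:diff}, all terms of the series have $\nu_1\ge2$. Its unique term of least degree is $abcpr$, which has $\nu_2=1$. Among its terms with $\nu_2=0$, the unique one of least degree is $-a^2bcpr$. Now apply Theorem \ref{thm:multi}.
\end{proof}

\begin{ex}\label{ex:2100}
Theorem \ref{thm:multi} and \eqref{eq:diff} give
\begin{align*}
\chi(P(2,0,0,0);q)&=(q-1)^3(q^3+3q),\\
\chi(P(2,1,0,0);q)&=(q-1)^5(q^3+3q)+(q-1)^3.
\end{align*}
By Lemma \ref{lem:last}, multiplying the second polynomial by $q-1$ gives $\chi(P(2,1,1,1);q)$. This agrees with O'Neill's computation \eqref{eq:examples}.
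\end{ex}

\subsection{General Case}
For larger $n$ we compute defects by removing vertices of small degree.

\begin{lemma}\label{lem:reduce}
Let $B\in P(\alpha)$, and let $w$ be a vertex.
\begin{enumerate}
\item If the only edge at $w$ is an outgoing edge $wz$, then $\delta_\alpha(B)=0$.
\item If the only edge at $w$ is an incoming edge $vw$, and $B'=B-vw$, then
$$\delta_\alpha(B)=\delta_\alpha(B')-\delta_{\alpha-e_v}(B'),$$
where the last term is omitted if $\alpha_v=0$.
\item If $\alpha_w=0$ and the only edges at $w$ are $vw$ and $wz$, then $\delta_\alpha(B)=\delta_\alpha(B')$, where $B'=B-vw-wz+vz$.
\end{enumerate}
In each case $B'$ is admissible for the hook sum vectors shown.
\end{lemma}

\begin{proof}
Admissibility is clear from the degrees.

(1) Here $\alpha_w\ge1$, and in a system $\pi\into B$ at most one path starts at $w$. Toggle $z$ in this path, regarding an absent path as trivial. This is a sign-reversing involution.

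(2) The systems that avoid $w$ contribute $\delta_\alpha(B')$. In any other system exactly one path $\gamma$ contains $w$, and its route ends with $vw$. If $\gamma$ starts before $v$, toggle $v$ in $\gamma$. This creates no repeated path, since no other path contains $w$, so these systems cancel. If $\gamma=\{v,w\}$, then $\alpha_v\ge1$ and the other paths form an arbitrary $(\alpha-e_v)$-system that can be routed in $B'$.

(3) The systems that avoid $w$ contribute $\delta_\alpha(B')$. In any other system exactly one path contains $w$. Its route uses $vw$, so no other path can use $wz$. Toggling $z$ in this path cancels these systems.
\end{proof}

Next suppose that a vertex $i$ of $B\in P(\alpha)$ has no incoming edge and exactly two outgoing edges $\epsilon_1,\epsilon_2$. Then $\alpha_i\ge2$. Fix an $\alpha$-system $\pi'\into B$ in which no path starts at $i$. Let $S(\pi')$ be the sum of $(-1)^{|\pi''|}$ over the systems $\pi''$ of paths starting at $i$ such that $\pi'+\pi''\into B$. Thus
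\begin{equation}\label{eq:split}
\delta_\alpha(B)=\sum_{\pi'}(-1)^{|\pi'|}S(\pi').
\end{equation}
Let $K$ be the set of pairs $(X,Y)$ of subsets of $\{i+1,\ldots,n\}$ with the following property: the paths $\{i\}\cup X$ and $\{i\}\cup Y$ can be routed in $B$ together with $\pi'$ so that, when nontrivial, the first leaves $i$ along $\epsilon_1$ and the second along $\epsilon_2$. Let $K^T$ be the set of reversed pairs, and put $K'=K\cap K^T$.

\begin{lemma}\label{lem:two}
With this notation,
$$2S(\pi')=\sum_{(X,X)\in K'}(-1)^{|X|}-\sum_{(X,Y)\in K'}(-1)^{|X|+|Y|}.$$
\end{lemma}

\begin{proof}
The systems $\pi''$ correspond to the unordered pairs $\{X,Y\}$ with $(X,Y)\in K\cup K^T$, excluding those in which $X=Y$ has odd size. Hence
$$2S(\pi')=\sum_{(X,X)\in K'}(-1)^{|X|}+\sum_{(X,Y)\in K\cup K^T}(-1)^{|X|+|Y|}.$$
Toggling the head of $\epsilon_1$ in $X$ shows that the sum of $(-1)^{|X|+|Y|}$ over $K$ is $0$. The same is then true for $K^T$, and inclusion--exclusion finishes the proof.
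\end{proof}

\begin{corollary}\label{cor:two}
If $\alpha=2e_i$, then $\delta_\alpha(B)=0$ for all $B\ne\hat0$, and so $M_\alpha=F_\alpha$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:reduce}(1), we may assume that $i$ has out-degree $2$. Then $B$ is the union of two edge-disjoint paths from $i$, and $\pi'$ is empty. If these paths have no other common vertex, then $K'=\{(\emptyset,\emptyset)\}$ and $S(\pi')=0$. Otherwise let $z$ be their first common vertex after $i$. The routes along $\epsilon_1$ and $\epsilon_2$ are forced and edge-disjoint as far as $z$. So toggling $z$ in either coordinate preserves $K$, and hence $K'$. Both sums in Lemma \ref{lem:two} then vanish.
\end{proof}

For $i<j<k<l$, let $D_{ijkl}$ be the graph with the five edges $ij,ik,jk,jl,kl$. It is $\alpha$-admissible if and only if $\alpha_i\ge2$ and $\alpha_j\ge1$.

\begin{prop}\label{prop:small}
Let $B\in P(\alpha)$.
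\begin{enumerate}
\item If $1\le|B|\le5$, then $\delta_\alpha(B)=-1$ when $B$ is some $D_{ijkl}$, and $\delta_\alpha(B)=0$ otherwise.
\item If $\alpha=(m,0,\ldots,0)$ and $|B|=6$, then $\delta_\alpha(B)=1$ when $B$ is some $D_{1jkl}$ with the edge $1j$ doubled, and $\delta_\alpha(B)=0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Adding or deleting isolated vertices does not change the defect. If $B$ has at most four non-isolated vertices, both statements therefore follow from Corollary \ref{cor:four} and Lemma \ref{lem:sum}. Suppose that $B$ has at least five. We must show that $\delta_\alpha(B)=0$.

(1) We use induction on $|B|$, for all $\alpha$ at once. If some vertex has degree $1$, apply Lemma \ref{lem:reduce}(1) or (2), noting that $1\le|B'|\le4$. Otherwise there are exactly five non-isolated vertices, each of degree $2$. The defect is multiplicative over connected components, so by induction we may assume that the underlying undirected graph is a $5$-cycle.

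Apply \eqref{eq:split} to the least vertex $i$ of this cycle. Each $\pi'$ has a unique routing, because deleting $i$ leaves a forest. Once its routes are removed, the edges that can be reached from $i$ form a union $C$ of two edge-disjoint paths starting at $i$. So $S(\pi')=\delta_{2e_i}(C)=0$ by Corollary \ref{cor:two}.

(2) Every vertex other than $1$ has out-degree at most its in-degree. So at least four vertices have positive in-degree. As there are only six edges, one of them has in-degree $1$ and out-degree at most $1$. Lemma \ref{lem:reduce}(2) or (3) expresses $\delta_\alpha(B)$ through defects of graphs with five edges, for hook sum vectors with at most one nonzero entry. No $D_{ijkl}$ is admissible for such a vector, so these defects vanish by (1).
\end{proof}

We can now prove the product formula.

\begin{proof}[Proof of Theorem \ref{thm:product}]
Exactly $\kappa_5$ of the graphs $D_{ijkl}$ are admissible. By Proposition \ref{prop:small}(1), Lemma \ref{lem:sum} and Proposition \ref{prop:moments},
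$$g_\alpha(t)-t^\rho\,\Pi(\alpha;1/t)=\kappa_5t^5+O(t^6).$$
It remains to treat the case $\kappa_5=0$. Recall that Lemmas \ref{lem:lead} and \ref{lem:last} remove the same factors from $M_\alpha$ and $F_\alpha$, and note that these factors have constant term $1$. If $\alpha_1,\ldots,\alpha_{n-2}$ are binary, then $\kappa_6=0$ and the two lemmas give $M_\alpha=F_\alpha$.

Otherwise let $\ell\le n-2$ be the least index with $m=\alpha_\ell\ge2$. Since $\kappa_5=0$, we have $\alpha_j=0$ for $\ell<j\le n-2$. Thus $\kappa_6=[m\ge3]\binom{n-\ell}3$, and the two lemmas reduce us to the vector $(m,0^{n-\ell})$. For this vector, exactly $\kappa_6$ of the graphs in Proposition \ref{prop:small}(2) are admissible. The difference above is therefore $-\kappa_6t^6+O(t^7)$.

Finally, if $\kappa_6=0$, then $m=2$ or $n-\ell=2$. In the first case $M_\alpha=F_\alpha$ by Corollary \ref{cor:two}. In the second, the same conclusion follows from Corollary \ref{cor:four}(1) applied to $(0,m,0,0)$.
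\end{proof}

The proof also determines the M\"obius function whenever the product formula holds.

\begin{corollary}\label{cor:count}
If $\kappa_5=\kappa_6=0$, then $(-1)^{|A|}\mu(A)$ is the number of $\alpha$-systems with union $A$.
\end{corollary}

\subsection{Roots}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Under (3), Lemmas \ref{lem:lead} and \ref{lem:last} give $g_\alpha(t)=(1-t)^w$. This proves the formula and (1). Clearly (1) implies (2).

For a polynomial $g(t)=\prod_h(1-z_ht)=1-c_1t+c_2t^2-\cdots$, put
$$\Delta(g)=\sum_h(z_h^2-z_h)=c_1^2-2c_2-c_1.$$
Then $\Delta$ is additive over products, and $\Delta(\varphi_{m,k})=0$ for $m\le1$. For $m\ge2$, counting systems with at most two edges gives $\varphi_{m,k}=1-kt+2\binom k2t^2-\cdots$. In that case $\Delta(\varphi_{m,k})=-k(k-1)$. By Theorem \ref{thm:product},
\begin{equation}\label{eq:Delta}
\Delta(g_\alpha)=-\sum_{i:\ \alpha_i\ge2}(n-i)(n-i-1).
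\end{equation}
Now assume (2), and let $z_1,\ldots,z_d$ be the nonzero roots of $\chi(P(\alpha);q)$. Their product is a nonzero integer, so $\sum z_h^2\ge d$ by the inequality of arithmetic and geometric means. Hence $\sum z_h\le\sum(z_h^2+1)/2\le\sum z_h^2$. That is, $\Delta(g_\alpha)\ge0$, and \eqref{eq:Delta} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
For the divisibility, apply Lemmas \ref{lem:lead} and \ref{lem:last} and then Proposition \ref{prop:closure}.

By \eqref{eq:phi}, for $m,k\ge1$ the polynomial $\varphi_{m,k}/(1-t)^k$ takes the value $m^{k-1}$ at $t=1$, since only the $m$-cycles contribute. If $\kappa_5=\kappa_6=0$, then $\alpha_j=0$ for $\ell<j\le n-2$, so Theorem \ref{thm:product} shows that $d(\alpha)$ is the exact multiplicity. This includes the case $\ell=n-2$.

If $\ell=n-3$, we may reduce to $\alpha=(m,m',0,0)$ with $m\ge2$, so that $d(\alpha)=3$. As in the proof of Theorem \ref{thm:four}, the difference $g_\alpha-\varphi_{m,3}\varphi_{m',2}$ is the coefficient of $u^mv^{m'}$ in
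$$\frac{(1-ut)^3(1-vt)^2}{(1-u)(1-v)}\cdot\frac{N^*-N}{NN^*}$$
under the substitution \eqref{eq:subs}. Here $N^*-N=u^2t^5(1-t)^3(v-ut)/(1-ut^3)$ by \eqref{eq:diff}, while $N=N^*=(1-u)^2(1-v)$ at $t=1$. Dividing by $(1-t)^3$ and setting $t=1$ gives
$$\frac{u^2(v-u)}{(1-u)^3(1-v)}.$$
So the value of $g_\alpha/(1-t)^3$ at $t=1$ is $m-1$ if $m'\ge1$, and $m^2-\binom{m-1}2$ if $m'=0$. Both numbers are positive.
\end{proof}

\section{The M\"obius Function for Different Hook Sum Vectors}\label{sec:mobius}

\subsection{Binary Hook Sums}

\begin{proof}[Proof of Theorem \ref{thm:mobius}(1)]
By Corollary \ref{cor:count}, we must count the $\alpha$-systems with union $A$. First give parallel edges distinct labels. A decomposition into paths then amounts to choosing, at each vertex $i$, an injection from the outgoing edges to a set consisting of the incoming edges and $\alpha_i$ starting tokens. This set has $r_i$ elements, so there are $r_i!/a_{ii}!$ choices. The paths have distinct starting vertices, so each system arises exactly $\prod_{i<j}a_{ij}!$ times.
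\end{proof}

\begin{ex}\label{ex:ten}
Build $A\in P(1^n)$ row by row. The earlier rows determine the row sum $r_i$. Put $\lceil r_i/2\rceil$ in column $i+1$, then half of the remainder (rounded up) in column $i+2$, and so on up to column $n$. Put whatever is left on the diagonal. For $n=10$ the row sums are $1,2,2,3,4,4,4,5,6,6$, and
$$|\mu(A)|=1\cdot2\cdot2\cdot3\cdot12\cdot12\cdot12\cdot20\cdot20\cdot1=8294400>10!.$$
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:mobius}(2)]
Put $L=\log_2n$ and $\omega(A)=2^{-\binom n2}|\mu(A)|$. Then $\omega(A)$ is the probability that independent, uniformly random paths starting at $1,\ldots,n$ have union $A$. Since $\sum_{i<j}(j-i)a_{ij}+\sum_i(n-i)a_{ii}=\binom n2$, part (1) gives $\omega(A)=\prod_i\omega_i$. Here $\omega_i$ is the probability of row $i$ under the multinomial distribution with $r_i$ trials, in which column $j>i$ has probability $2^{i-j}$ and the diagonal has probability $2^{i-n}$. Note that $r_i\le n$.

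For the lower bound, take the matrix of Example \ref{ex:ten}. Each $\omega_i$ is a product of factors $2^{-d}\binom d{\lceil d/2\rceil}$ with $d=\lfloor r_i/2^k\rfloor$ and $0\le k<n-i$. Such a factor is $1$ if $d=0$, and is at least $1/(2\sqrt d)$ otherwise. Hence, as required,
$$-\log_2\omega_i\le\sum_{0\le k\le L}\Bigl(1+\frac{L-k}2\Bigr)=\frac{L^2}4+O(L).$$

For the upper bound, let $A$ be arbitrary, and let $I$ be the set of indices with $n/L\le i\le n-L$. In the random model, the in-degrees $r_i-1$ are independent binomial variables with parameters $i-1$ and $1/2$. By Hoeffding's inequality, the event $r_i<i/4$ has probability at most $e^{-(i-1)/8}$. So if $A$ has $r_i<i/4$ for at least $L^4$ indices in $I$, then $\omega(A)\le e^{-\Omega(nL^3)}$ and we are done.

Otherwise all but $O(n/L)$ indices lie in $I$ and satisfy $r_i\ge i/4$. For such an index, view the multinomial distribution as independent Poisson variables conditioned on having sum $r_i$. The point probabilities of a Poisson variable of mean $\lambda$ are at most $\min(1,\lambda^{-1/2})$, and the conditioning event has probability at least $1/(e\sqrt{r_i})$. As $\log_2r_i\le n-i$, we get
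$$\omega_i\le e\sqrt{r_i}\prod_{1\le k\le\log_2r_i}(r_i2^{-k})^{-1/2},$$
and so $-\log_2\omega_i\ge\frac14(\log_2i)^2-O(L)$. Summing over these indices gives $-\log_2\omega(A)\ge\frac14nL^2-O(nL)$.
\end{proof}

\subsection{Hook Sums One and Two}
We now use defects to encode matchings. Let $\Gamma=(V,E)$ be a simple undirected graph, and let $y\ge2|V|$ be an integer. We build a graph $B=B(\Gamma,y)$ with three layers, the middle one being $V$.
\begin{itemize}
\item For each edge $\eta=\{j,k\}\in E$, take a new vertex $s_\eta$ in the first layer and new vertices $w_\eta,w'_\eta$ in the last layer. Add the edges from $s_\eta$ to $j$ and $k$, and from each of $j,k$ to each of $w_\eta,w'_\eta$. These six edges form the graph $G_\eta$.
\item For each $v\in V$, take $y-1-\deg v$ further vertices in the first layer, and join each of them to $v$ by one edge.
\end{itemize}
Number the vertices layer by layer, beginning with the $s_\eta$. Let $\alpha$ be $2$ on the $s_\eta$ and $1$ elsewhere. Each $v\in V$ has in-degree $y-1$ and out-degree $2\deg v\le y$, so $B\in P(\alpha)$. For $J\subseteq E$, put $G_J=\sum_{\eta\in J}G_\eta$.

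If $C\into B$, then every edge of $C$ goes from one layer to a later one. Moreover, the edges of $C$ between consecutive layers are distinct edges of $B$.

\begin{lemma}\label{lem:gadget}
Let $\beta$ be obtained from $\alpha$ by changing some entries on $V$ to $0$. Let $C\in P(\beta)$ satisfy $C\into B$. Then $\delta_\beta(C)=(-1)^{|J|}$ if $C=G_J$ for some $J\subseteq E$, and $\delta_\beta(C)=0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|C|$. If no edge of $C$ leaves the first layer, then the systems that can be routed in $C$ are just the subsets of its edges, so $\delta_\beta(C)=[C=\hat0]$. If some vertex in the first layer has out-degree $1$, then $C$ is not of the form $G_J$, and $\delta_\beta(C)=0$ by Lemma \ref{lem:reduce}(1).

Otherwise some $s_\eta$ has two outgoing edges $\epsilon_1,\epsilon_2$ in $C$. We apply Lemma \ref{lem:two} to this vertex and a fixed $\pi'$. A vertex that can be reached in $C$ along both $\epsilon_1$ and $\epsilon_2$ can be reached in $B$ along both edges at $s_\eta$. Since $\Gamma$ is simple, it must be $w_\eta$ or $w'_\eta$.

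From any vertex other than $s_\eta$ there is at most one directed path to $w_\eta$ in $B$, and hence in $C$. The same holds for $w'_\eta$. So the set of edges into $w_\eta$ and $w'_\eta$ that $\pi'$ uses does not depend on its routing. Let $Z\subseteq\{w_\eta,w'_\eta\}$ consist of the vertices that can be reached along both $\epsilon_1$ and $\epsilon_2$ while avoiding these edges. Routes along $\epsilon_1$ and $\epsilon_2$ never share an edge. Therefore $K'$ consists of all pairs $(X,Y)$ of subsets of $Z$ of size at most one, and
$$S(\pi')=\tfrac12\bigl((1-|Z|)-(1-|Z|)^2\bigr)=-[\,|Z|=2\,].$$
Now $|Z|=2$ if and only if $G_\eta\subseteq C$ and $\pi'\into C-G_\eta$. By \eqref{eq:split}, $\delta_\beta(C)$ equals $-\delta_\beta(C-G_\eta)$ if $G_\eta\subseteq C$, and equals $0$ otherwise. In the first case $C-G_\eta$ is again $\beta$-admissible, so the induction hypothesis applies.
\end{proof}

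Let $(y)_k=y(y-1)\cdots(y-k+1)$, and let $m_k(\Gamma)$ be the number of matchings of $\Gamma$ with $k$ edges.

\begin{prop}\label{prop:matching}
For $B=B(\Gamma,y)$ we have
$$\mu(B)=(-1)^{|B|}\prod_{v\in V}(y)_{2\deg v}\cdot\sum_{k\ge0}\frac{m_k(\Gamma)}{(y(y-1))^{2k}}.$$
\end{prop}

\begin{proof}
For a matching $J$, let $\alpha^J$ be $\alpha$ with the entries on the vertices covered by $J$ changed to $0$. For $A\preceq B$, define
$$f(A)=\sum_{\substack{J\text{ a matching}\\ G_J\subseteq A}}f_{\alpha^J}(A-G_J).$$
We claim that $f=\mu$ on the interval $[\hat0,B]$. Fix $C\preceq B$, and let $\pi$ be an $\alpha^J$-system. An edge between consecutive layers can only be its own route. So $G_J+\pi\into C$ if and only if $G_J\subseteq C$ and $\pi\into C-G_J$. In that case $G_J+\pi$ is $\alpha$-admissible and $C-G_J$ is $\alpha^J$-admissible, because $\nu_v(G_J)=\alpha_v-\alpha^J_v$ for $v\in V$. Hence
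$$\sum_{A\preceq C}f(A)=\sum_{\substack{J\text{ a matching}\\ G_J\subseteq C}}\delta_{\alpha^J}(C-G_J).$$
By Lemma \ref{lem:gadget}, every term vanishes unless $C=G_{J'}$ for some $J'\subseteq E$. In that case $J'$ is a matching, since $C$ is $\alpha$-admissible, and the sum is $\sum_{J\subseteq J'}(-1)^{|J'\setminus J|}=[C=\hat0]$. This proves the claim.

The graph $B-G_J$ has no parallel edges, and we count its decompositions into paths by injections at the vertices of $V$, as before. An unmatched vertex $v$ contributes $(y)_{2\deg v}$. A matched one contributes $(y-2)_{2\deg v-2}=(y)_{2\deg v}/(y(y-1))$. Since $|G_J|$ is even, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}(3)]
Valiant \cite{Val} proved that counting the perfect matchings of a simple bipartite graph is $\#\mathsf P$-hard. Given $\Gamma$, the matrices $B(\Gamma,y)$ with $2|V|\le y\le3|V|$ can be built in polynomial time. By Proposition \ref{prop:matching}, their M\"obius values give the polynomial $\sum_km_k(\Gamma)z^k$ at $|V|+1$ distinct rational points. Interpolation then recovers all of its coefficients, including the number of perfect matchings.
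\end{proof}

\subsection{Questions and Future Work}

\begin{question}\label{q:exact}
Is $d(\alpha)$ in Theorem \ref{thm:div} always the exact multiplicity of the root $q=1$?
\end{question}

\begin{remark}
A divisibility bound for vectors that end in a binary word is also stated in \cite{ON}. For $\alpha=(2,1,1,0,0)$ it predicts a factor $(q-1)^5$, whereas $d(\alpha)=4$. However, the argument in the arXiv version of \cite{ON} applies the rule $\chi(P(\alpha+e_j);q)=(q-1)^{n-j}\chi(P(\alpha);q)$, for $\alpha_j=0$, to non-binary $\alpha$. Example \ref{ex:2100} shows that this rule can fail. We have not used that bound and do not know whether it holds. The vector $(2,1,1,0,0)$ is a natural test for it and for Question \ref{q:exact}.
\end{remark}

Theorem \ref{thm:mobius}(3) concerns single values of $\mu$, and it does not rule out a formula for their sums over each rank.

\begin{question}
Can $\chi(P(\alpha);q)$ be computed in time polynomial in $n$ and $\sum_i\alpha_i$? For fixed $n\ge5$, is $\sum_\alpha g_\alpha(t)\,u_1^{\alpha_1}\cdots u_n^{\alpha_n}$ a rational function, as it is for $n\le4$?
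\end{question}

\begin{thebibliography}{9}

\bibitem{BBM} I. Balashov, C. Bulavenko and Y. Molybog, \emph{Tesler matrices and Lusztig data}, Electron. J. Combin. 33(2) (2026), P2.25; arXiv:2408.01513.

\bibitem{CGMR} J. Chappelon, I. Garc\'ia-Marco, L. P. Montejano and J. L. Ram\'irez Alfons\'in, \emph{M\"obius function of semigroup posets through Hilbert series}, arXiv:1404.5710.

\bibitem{Hag} J. Haglund, \emph{A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants}, Adv. Math. 227 (2011), 2092--2106.

\bibitem{HS} J. Hallam and B. E. Sagan, \emph{Factoring the characteristic polynomial of a lattice}, J. Combin. Theory Ser. A 136 (2015), 39--63; arXiv:1403.0666.

\bibitem{MMR} K. M\'esz\'aros, A. H. Morales and B. Rhoades, \emph{The polytope of Tesler matrices}, Selecta Math. 23 (2017), 425--454; arXiv:1409.8566.

\bibitem{ON} J. O'Neill, \emph{On the poset and asymptotics of Tesler matrices}, Electron. J. Combin. 25(2) (2018), P2.4; arXiv:1702.00866.

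\bibitem{Rota} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 2 (1964), 340--368.

\bibitem{Val} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.

\bibitem{Zei} D. Zeindler, \emph{Permutation matrices and the moments of their characteristic polynomials}, arXiv:0910.5069.

\end{thebibliography}

\end{document}
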